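\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MG}{\mathrm{PSL}(2,\mathbb{Z})}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Markov Words, Pappus Representations and Anosov Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbot, Lee and Val\'erio deformed Schwartz's Pappus representations into a $4$-parameter family of Anosov representations of $\ZZ/3*\ZZ/3$, the index $2$ subgroup of the modular group, in $\SL(3,\RR)$. Schwartz later gave a complete description of the $3$-dimensional slice where these representations extend to the modular group by a definite polarity. We determine the entire connected component of Anosov representations containing this family, together with its closure. The answer is an explicit list of inequalities indexed by Markov words, that is, by pieces of simple geodesics on the modular torus. No finite part of the list suffices. Moreover, the boundary of the component contains uncountably many discrete, faithful, non-Anosov representations in which every element of infinite order is loxodromic.
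\end{abstract}

\maketitle

\section{Introduction}

Our goal is to find out exactly how far the Anosov deformations of the Pappus representations extend.

By iterating Pappus's theorem, Schwartz \cite{S93} obtained a $2$-parameter family of representations of $\MG$ by projective transformations and dualities of the plane. The subgroup $\Gamma\cong\ZZ/3*\ZZ/3$ of index $2$ acts by projective transformations. Barbot, Lee and Val\'erio \cite[Theorem 1.1]{BLV} deformed these actions into representations $\rho^\lambda_\Theta:\Gamma\to\SL(3,\RR)$, which depend on a convex marked box $\Theta$ and on $\lambda\in\RR^2$. They proved that $\rho^\lambda_\Theta$ is Anosov, in the sense of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}, when $\lambda$ is interior to a certain region $\mathcal R$. This is a sufficient condition, which expresses that some quadrilaterals are nested.

Complete answers are known in two smaller spaces. Schwartz \cite{S26} (see also \cite{S24}) considered the representations of $\MG$ that send the involution to a definite polarity. He proved that the discrete and faithful ones have a component homeomorphic to $\RR^2\times[0,\infty)$, whose boundary is the Pappus family and whose interior is Anosov. Lee, Lee and Stecker \cite{LLS} classified the Anosov representations of compact triangle reflection groups, whose character spaces have dimension at most one. In both cases, the eigenvalues of a single element detect the boundary of the Anosov set.

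We treat the full $4$-dimensional problem. Let $\BB$ be the connected component of the set of Anosov representations in $\mathrm{Hom}(\Gamma,\SL(3,\RR))$ that contains the representations of \cite[Theorem 1.1(3)]{BLV}. We need some notation to describe it. Set
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\alpha=LJ,\quad \beta=JL,
\]
and let $\bJ=J\oplus1\in\SL(3,\RR)$. The elements $\alpha$ and $\beta$ have order $3$, and we identify $\Gamma$ with the subgroup of $\SL(2,\ZZ)$ they generate.

A \emph{parameter} is a tuple $m=(a_0,b_0,a_1,b_1,k)\in\RR^5$ with $a_jb_j>-1$ and $k>0$. Extend the indices to $j\in\ZZ/4$ by $(a_{j+2},b_{j+2})=(-a_j,-b_j)$. Put $s_j=\sqrt{1+a_jb_j}$ and
\begin{equation}\label{eq:letters}
\bL_j=s_j^{-1/3}\begin{pmatrix}1/k&0&0\\ s_j&k&b_j\\ a_j&0&s_j\end{pmatrix},\qquad
\bR_j=s_j^{-2/3}\begin{pmatrix}s_j/k&1&-b_j/k\\ 0&s_jk&0\\ 0&a_jk&1\end{pmatrix}.
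\end{equation}
The formulas $\rho_m(\alpha)=\bL_0\bJ$ and $\rho_m(\beta)=\bJ\bL_3$ define a representation $\rho_m$. Replacing $(a_j,b_j)$ by $(\mu a_j,b_j/\mu)$ conjugates it, so four parameters are essential.

For a word $w$ in $L,R$ and $j\in\ZZ/4$, let $N_j(w)$ be the corresponding product of the matrices \eqref{eq:letters}. The index starts at $j$, goes up by one after each $L$, and goes down by one after each $R$. For example, $N_0(LLRR)=\bL_0\bL_1\bR_2\bR_1$. The \emph{block} of a $3\times3$ matrix is its upper left $2\times2$ submatrix.

A word in two symbols is \emph{balanced} if, in any two factors of equal length, the numbers of occurrences of a symbol differ by at most one. A \emph{Markov word} is a factor of a word in $L,R$ obtained from a balanced word by substituting $LR$ and $RL$ for the two symbols. These words code pieces of simple geodesics on the modular torus, and they are classical in the theory of Markov numbers (see Series \cite{Ser}).

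\begin{theorem}\label{thm:main}
Let $\KK$ be the set of parameters $m$ such that:
\begin{enumerate}
\item[(i)] $k^{-2}\le s_0s_1\le k^2$;
\item[(ii)] the block of $N_j(w)$ has nonnegative entries for every Markov word $w$ and every $j\in\ZZ/4$.
\end{enumerate}
Then, for every representation $\rho:\Gamma\to\SL(3,\RR)$:
\begin{enumerate}
\item $\rho$ belongs to $\BB$ if and only if it is conjugate to some $\rho_m$ with $m$ in the interior of $\KK$.
\item $\rho$ belongs to the closure $\overline\BB$ if and only if it is conjugate to some $\rho_m$ with $m\in\KK$. In that case $\rho$ is discrete and faithful.
\end{enumerate}
\end{theorem}

Behind this lies a statement without coordinates. We write $\sigma_1\ge\sigma_2\ge\sigma_3$ for singular values, and call a matrix \emph{loxodromic} if its eigenvalues have distinct moduli.

\begin{theorem}\label{thm:main2}
Let $\mathcal U$ be the set of representations $\rho$ such that $\rho(\alpha\beta)$ is loxodromic and, for some $c>0$, both ratios $\sigma_1/\sigma_2$ and $\sigma_2/\sigma_3$ of $\rho(W)$ are at least $c\,e^{c|W|}$ for all balanced words $W$ in $\alpha\beta^{-1}$ and $\alpha^{-1}\beta$. Then $\BB$ is a connected component of $\mathcal U$.
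\end{theorem}

The elements $\alpha\beta^{-1}=LR$ and $\alpha^{-1}\beta=RL$ generate the fundamental group of the modular torus, and the second condition is a form of Minsky's primitive stability \cite{Min}. Thus a family can leave $\BB$ only by degenerating at the cusp or along simple geodesics of the torus. In contrast with \cite{S26,LLS}, finitely many elements cannot detect this.

\begin{theorem}\label{thm:main3}
The boundary of $\BB$ contains uncountably many pairwise non-conjugate irreducible representations which are discrete, faithful and not Anosov, and which send every element of infinite order to a loxodromic matrix. They extend to $\MG$, with the involution acting by an indefinite polarity. Moreover, $\KK$ is not defined by any finite subset of the inequalities in Theorem \ref{thm:main}.
\end{theorem}

These results concern the component $\BB$ only. We do not classify the other components of the Anosov set, and we do not claim that representations just outside $\overline\BB$ fail to be discrete.

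Several ideas come from earlier work. The parameters $m$ are a variant of the coordinates of Fock--Goncharov \cite{FG}. The deformation in Section \ref{sec:deformation} uses the matrices $\Sigma_{(\varepsilon,0)}$ of \cite{BLV}, placed in a different basis. The principle that extremal geodesics do not cross is familiar from Thurston \cite{Thu} and from Sturmian optimization (see Bousch \cite{Bou}). For reducible representations twisted by a character, the loss of the Anosov property is governed by a stable norm and a lamination; see Barbot \cite{Bar} and Bobb--Farre \cite{BF}. Our group has no real characters, and the lamination comes instead from supporting lines of the limit set.

Section \ref{sec:review} reviews paths in the Farey tree and domination, and Section \ref{sec:normal} establishes the normal form $\rho_m$. In Section \ref{sec:support}, we show that supporting lines of the limit set follow Markov words. We deduce Theorem \ref{thm:main2} in Section \ref{sec:contact} and Theorem \ref{thm:main} in Section \ref{sec:deformation}. Finally, Section \ref{sec:extension} deals with representations that extend to $\MG$ and proves Theorem \ref{thm:main3}.

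\section{Paths, frames and domination}\label{sec:review}

\subsection{Paths}
The group $\Gamma$ is the kernel of the homomorphism $\chi:\SL(2,\ZZ)\to\ZZ/4$ with $\chi(L)=1$ and $\chi(R)=\chi(J)=-1$. We call $\chi(g)$ the \emph{state} of $g$. Note that $\alpha\beta=-L^2$ and $R=\alpha^{-1}J$. The group $\Gamma$ acts transitively on the primitive vectors of $\ZZ^2$, and the stabilizer of $e_2$ is generated by $(\alpha\beta)^2$. It has no nontrivial homomorphism to $\RR^*$.

A \emph{path} is a bi-infinite sequence $(g_n)$ in $\SL(2,\ZZ)$ with $g_{n+1}\in\{g_nL,g_nR\}$. Modulo $\Gamma$, the paths form the compact space $\ZZ/4\times\{L,R\}^{\ZZ}$, on which the shift acts. By an \emph{invariant set} we mean a closed shift-invariant subset of this space. The \emph{negative} $(-g_n)$ of a path has the same letters, and its states are shifted by $2$. A \emph{run} is a maximal string of equal letters, and a path is \emph{constant} if all its letters are equal. A path has a \emph{peak} at $g_n$ if it arrives there by $L$ and leaves by $R$, and a \emph{trough} if it arrives by $R$ and leaves by $L$.

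Let $\mathbb S$ be the circle of rays in $\RR^2$, oriented counterclockwise. Let $Q^+$ and $Q^-$ be the open first and fourth quadrants. The sectors $g_nQ^+$ shrink to a ray $x$, the \emph{head}, as $n\to+\infty$. The sectors $g_nQ^-$ shrink to a ray $y$, the \emph{tail}, as $n\to-\infty$. If the runs are bounded, then $x$ and $y$ are irrational and $\bigcup_n g_nQ^+=\{v:\det(y,v)>0\}$.

A \emph{Markov path} is a path whose letters can be grouped into a balanced sequence of pairs $LR$ and $RL$. Markov paths form an invariant set $\mathcal M$, and their finite factors are the Markov words. If the pairs start at state $i$ and $LR$ has frequency $f$, the \emph{slope} of the path is its mean state
\[
i+f-\tfrac12\in\RR/2\ZZ .
\]
The slope is continuous on $\mathcal M$, is unchanged under negation, and is rational for periodic paths. We shall use the following fact from \cite[Chapter 2]{Lot}. If a set of words in symbols $0,1$ is closed under taking factors, then either it contains both $0z0$ and $1z1$ for some word $z$, or any two of its words of equal length contain the same number of $1$'s up to an error of one.

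\subsection{Frames}
Let $V=\RR^3$, with basis $e_X,e_Y,e_Z$ and coordinates $X,Y,Z$. For any representation $\rho$, define $F:\SL(2,\ZZ)\to\SL(3,\RR)$ by
\[
F(\gamma J^n)=\rho(\gamma)\bJ^n\qquad(\gamma\in\Gamma).
\]
To read a vector \emph{in the frame $g$} is to apply $F(g)^{-1}$ to it, and covectors are read accordingly. The matrices $\bL_j=F(g)^{-1}F(gL)$ and $\bR_j=F(g)^{-1}F(gR)$ depend only on $j=\chi(g)$. We call them the \emph{letters} of $\rho$. They satisfy
\begin{equation}\label{eq:relations}
\bL_0=\rho(\alpha)\bJ^{-1},\quad \bL_3=\bJ^{-1}\rho(\beta),\quad \bL_{j+2}=\bJ^2\bL_j\bJ^2,\quad \bR_j=(\bL_j\bJ)^{-1}\bJ .
\end{equation}
For the matrices \eqref{eq:letters}, the product $\bL_j\bJ$ has characteristic polynomial $t^3-1$, and $\bR_j=(\bL_j\bJ)^2\bJ$. So $\rho_m$ is a representation, its letters are given by \eqref{eq:letters}, and $N_j(w)=F(g)^{-1}F(gw)$ when $\chi(g)=j$.

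\subsection{Domination}
We say that $\rho$ is \emph{dominated over} an invariant set $\Sigma$ if, for some $c>0$, the ratio $\sigma_1/\sigma_2$ of $F(g_0)^{-1}F(g_n)$ is at least $c\,e^{cn}$ for all paths in $\Sigma$ and all $n\geq0$. We use three standard facts (see Bochi--Gourmelon \cite{BG}, Bochi--Potrie--Sambarino \cite{BPS} and Kapovich--Leeb--Porti \cite{KLP}).

\begin{enumerate}
\item[(D1)] If $\rho$ is dominated over $\Sigma$, then each path of $\Sigma$ determines a splitting $V=E\oplus H$ into a line and a plane, which is continuous, equivariant and unchanged by the shift. A vector making an angle at least $\delta$ with $H$ in the frame $g_n$ makes an angle with $E$ in the frame $g_0$ that is exponentially small in $n$, uniformly for fixed $\delta$. The dual statement holds for covectors, with time reversed. Domination persists for representations close to $\rho$ and for invariant sets contained in a small neighborhood of $\Sigma$.

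\item[(D2)] Suppose that along each path of $\Sigma$ we have nonzero closed convex cones $C_n\subset\RR^3$, each admitting a unit covector $\psi$ with $\psi(v)\ge\delta|v|$ on $C_n$. Suppose that $F(g_n)^{-1}F(g_{n+N})$ sends each $v\in C_{n+N}$ to a vector $v'$ such that the ball of radius $\delta|v'|$ about $v'$ lies in $C_n$. If $\delta>0$ and $N$ are uniform, then $\rho$ is dominated over $\Sigma$. This is Birkhoff's contraction of the Hilbert metric.

\item[(D3)] A representation is Anosov if and only if $\sigma_1/\sigma_2$ grows uniformly exponentially with word length. In that case, elements of infinite order are loxodromic, and attracting flags at distinct points of $\partial\Gamma$ are transverse.
\end{enumerate}

Every element of $\SL(2,\ZZ)$ has the form $J^awJ^b$ with $w$ a word in $L,R$. Hence \emph{$\rho$ is Anosov if and only if it is dominated over the set of all paths.} Conjugation by $J$ inverts both $LR$ and $RL$, so the second condition in Theorem \ref{thm:main2} says exactly that $\rho$ is dominated over $\mathcal M$.

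\section{A normal form}\label{sec:normal}

Throughout, $P=-\rho(\alpha\beta)$. We say that $\rho$ has an \emph{open cusp} if $P$ has eigenvalues $\lambda_1,-\lambda_2,\lambda_3$ with $\lambda_1>\lambda_2>\lambda_3>0$.

\begin{definition}
A \emph{framing} of $\rho$ assigns to each primitive $v\in\ZZ^2$ a ray $p(v)$ in $V$ and a ray $\ell(v)$ in $V^*$ vanishing on $p(v)$, so that $p$ and $\ell$ are odd and $\Gamma$-equivariant. It is \emph{ordered} if
\[
\det(u,v)\,\langle \ell(u),p(v)\rangle\ge0\qquad\text{for all }u,v .
\]
The matrix $P$ acts on the successive quotients of the flag $\RR p(e_2)\subset\ker\ell(e_2)\subset V$ by scalars $\lambda_1,-\lambda_2,\lambda_3$ with $\lambda_i>0$. The framing is \emph{attracting} if $\lambda_1\ge\lambda_2\ge\lambda_3$.
\end{definition}

We do not distinguish a ray from a vector spanning it. Note that $Pp(v)=p(L^2v)$. If $\rho$ has an open cusp, it has an attracting framing, which is unique up to the signs of $p$ and of $\ell$.

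The matrices $\bR_j$ in \eqref{eq:letters} preserve the rays of $e_X$ and of $Y$. Thus $\rho_m$ has a \emph{standard framing}
\[
p(ge_1)=F(g)e_X,\qquad \ell(ge_1)=Y\circ F(g)^{-1},
\]
for which $p(ge_2)=F(g)e_Y$ and $\ell(-ge_2)=X\circ F(g)^{-1}$.

\begin{lemma}\label{le:dictionary}
The standard framing of $\rho_m$ is ordered if and only if the blocks of all the $N_j(w)$ are nonnegative. It is attracting if and only if $k^{-2}\le s_0s_1\le k^2$.
\end{lemma}

\begin{proof}
Up to positive factors, the entries of the block of $N_{\chi(g)}(w)$ are the numbers $\langle\ell(u),p(v)\rangle$ with $u\in\{ge_1,-ge_2\}$ and $v\in\{gwe_1,gwe_2\}$. For these pairs, either $\det(u,v)>0$, or $u=\pm v$ and the entry vanishes for all $m$. Conversely, every pair with $\det(u,v)>0$ has the form $(ge_1,gwe_2)$. Finally, $P=\bL_0\bL_1\diag(1,1,-1)$ gives $(\lambda_1,\lambda_2,\lambda_3)=(s_0s_1)^{-1/3}(k^2,s_0s_1,k^{-2})$.
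\end{proof}

For $m=(0,0,0,0,k)$ with $k>1$, the representation $\rho_m$ is the sum of a convex cocompact representation in $\SL(2,\RR)$ and a trivial one. It is therefore Anosov. From now on, we define $\BB$ as the component of the Anosov set containing these representations. It is open, path connected and invariant under conjugation. Remark \ref{rk:BLV} reconciles this with the introduction.

\begin{lemma}\label{le:reducible}
Every reducible representation with an open cusp belongs to $\BB$.
\end{lemma}

\begin{proof}
Suitable conjugates of $\rho$ converge to a representation $\rho'\oplus1$, with $\rho':\Gamma\to\SL(2,\RR)$ and $\tr\rho'(\alpha\beta)<-2$. The matrices $\rho'(\alpha)$ and $\rho'(\beta)$ have order $3$, hence trace $-1$. These three traces determine $\rho'$ up to conjugacy in $\mathrm{GL}(2,\RR)$. So $\rho'\oplus1$ is conjugate to some $\rho_{(0,0,0,0,k)}$ with $k>1$. We conclude by the openness of $\BB$.
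\end{proof}

\begin{remark}\label{rk:BLV}
The Anosov representations $\rho^\lambda_\Theta$ of \cite{BLV}, with $\lambda$ interior to $\mathcal R$, form a connected family. For a special box they are reducible, and the trace of $\alpha\beta$ in the $2$-dimensional factor tends to $-2$ as $\lambda\to0$. They therefore have an open cusp, and the whole family lies in $\BB$.
\end{remark}

\begin{lemma}\label{le:closure}
Every representation in $\BB$ has an open cusp, and every representation in $\overline\BB$ has an ordered attracting framing.
\end{lemma}

\begin{proof}
By Lemma \ref{le:dictionary}, both properties hold for $\rho_{(0,0,0,0,k)}$ with $k>1$. Along a continuous family in $\BB$, the matrix $P$ stays loxodromic and the attracting framing varies continuously. By (D3), the numbers $\langle\ell(u),p(v)\rangle$ with $u\ne\pm v$ never vanish, so they keep their signs. For a point of $\overline\BB$, take a subsequential limit of the rays $p(e_2)$ and $\ell(e_2)$.
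\end{proof}

\begin{lemma}\label{le:strict}
For an ordered framing, $\langle\ell(u),p(v)\rangle>0$ whenever $\det(u,v)>0$.
\end{lemma}

\begin{proof}
We may assume $v=e_2$. Suppose that $\eta=\ell(u)$ vanishes on $p(e_2)$. Let $v'$ be primitive with $\det(v',e_2)>0$. The ray of $L^{2n}v'$ tends to $\pm e_2$ as $n\to\pm\infty$. Hence
\[
\eta(P^np(v'))=c_2(-\lambda_2)^n+c_3\lambda_3^n
\]
is nonnegative for $n\gg0$ and nonpositive for $n\ll0$. This forces $c_2=c_3=0$, whether or not $\lambda_2=\lambda_3$.

Thus $\eta$ vanishes on the invariant subspace spanned by the image of $p$. Either this subspace is a line, or $\RR\eta$ is an invariant line in $V^*$. The group $\Gamma$ acts trivially on any invariant line. This is a contradiction, since $p$ and $\ell$ are odd and $\Gamma$ is transitive on primitive vectors.
\end{proof}

\begin{proposition}\label{pro:normal}
Suppose that $\rho$ has a framing with $\langle\ell(e_1),p(e_2)\rangle>0$ and $\langle\ell(e_2),p(e_1)\rangle<0$. Then a conjugation takes $\rho$ to some $\rho_m$, and takes the framing to the standard one.
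\end{proposition}

\begin{proof}
Choose a basis with $e_X\in p(e_1)$, $e_Y\in p(e_2)$ and $e_Z\in\ker\ell(e_1)\cap\ker\ell(e_2)$. Then $\ell(e_1)=Y$ and $\ell(e_2)=-X$. By \eqref{eq:relations}, each of the letters $\bL_0$ and $\bL_3$ preserves the rays of $e_Y$ and of $X$. So it has the form
\[
M=\begin{pmatrix}m_{11}&0&0\\ m_{21}&m_{22}&m_{23}\\ m_{31}&0&m_{33}\end{pmatrix},\qquad m_{ii}>0,\quad m_{11}m_{22}m_{33}=1.
\]
The matrix $M\bJ$ has order $3$, so it and its inverse have trace zero. This means that $m_{21}=m_{33}$ and $m_{23}m_{31}=m_{33}^2-m_{11}m_{22}$. Therefore $M$ has the form \eqref{eq:letters}, with $s=m_{33}^{3/2}$ and $k=\sqrt{m_{22}/m_{11}}$. Rescaling $e_X$ multiplies the values of $k$ for $\bL_0$ and for $\bL_3$ by reciprocal factors, so we can make them equal.
\end{proof}

\section{Supporting lines of the limit set}\label{sec:support}

In this section and in Section \ref{sub:contact}, \emph{$\rho$ is irreducible, has an open cusp, and carries an ordered attracting framing.}

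Let $\Lambda$ be the closure of the set of triples of rays $(v,p(v),\ell(v))$. It is compact, projects onto $\mathbb S$, and is invariant under $\Gamma$ and under the simultaneous change of all three signs. If $(x,p,\ell)\in\Lambda$, we say that $p$ and $\ell$ lie \emph{over} $x$; in that case $\ell(p)=0$. If $\ell$ lies over $y$ and $p$ lies over $x$, then $\det(y,x)\,\ell(p)\ge0$. The pair $(\ell,-p)$ is an ordered attracting framing of the dual representation, so every statement below has a dual version.

\subsection{Two properties of $\Lambda$}

\begin{lemma}\label{le:span}
For any open arc $A\subset\mathbb S$, the rays $p(v)$ with $v\in A$ span $V$, and the rays $\ell(v)$ with $v\in A$ span $V^*$. Moreover, vectors lying over $y$ and over $x\neq\pm y$ are linearly independent.
\end{lemma}

\begin{proof}
Let $V_A$ be the span of these $p(v)$, and choose $A$ with $\dim V_A$ minimal. Then $V_{A'}=V_A$ for every open subarc $A'$. Hence overlapping translates of $A$ have the same span. The translates cover the connected circle $\mathbb S$, because $\Gamma$ acts minimally on it. So $V_A$ is invariant, and $V_A=V$.

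Let $q$ and $p$ lie over $y$ and $x$, with $\det(y,x)>0$. If $q=p$, then $\ell(u)$ vanishes on $p$ for all $u$ between $y$ and $x$. If $q=-p$, the same holds for all $u$ between $x$ and $-y$. Both contradict the first statement.
\end{proof}

\begin{lemma}\label{le:cusp}
Let $v_0$ be primitive.
\begin{enumerate}
\item As the ray of $v$ tends to $v_0$ with $\det(v,v_0)>0$, the pair $(p(v),\ell(v))$ tends to $(p(v_0),\ell(v_0))$. From the other side, it tends to a pair of rays representing the repelling flag of the corresponding conjugate of $P$.
\item A nonzero covector which is nonnegative on $p(v)$ for all $v$ near $v_0$ is positive on $p(v_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $v_0=e_2$, and we use coordinates in an eigenbasis of $P$. Let $\eta$ be as in (2), and let $p$ lie over a ray $x$ with $\det(x,e_2)>0$. As in Lemma \ref{le:strict}, the sequence
\[
\eta(P^np)=\eta_1p_1\lambda_1^n+\eta_2p_2(-\lambda_2)^n+\eta_3p_3\lambda_3^n
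\]
is nonnegative for $n\gg0$ and nonpositive for $n\ll0$. If the first or the last coefficient vanishes, then the alternating one does too, and then all three do. So either the sequence is zero or $\eta_1p_1>0>\eta_3p_3$.

Given $p$, Lemma \ref{le:span} provides an $\eta=\ell(u)$ as in (2) with $\eta(p)\neq0$, so $p_1p_3\neq0$. Given $\eta$, it provides a $p$ with $\eta(p)\ne0$, so $\eta_1\eta_3\ne0$. Therefore $\eta_1p_1>0>\eta_3p_3$ for all such $\eta$ and $p$. In particular, $p_1$ and $p_3$ have constant signs.

The part of $\Lambda$ over $\{\det(x,e_2)>0\}$ is the union of the translates of a compact set by the powers of $P$. Hence $p(v)$ has one-sided limits at $e_2$. They are an attracting and a repelling eigenvector, and every $\eta$ is positive on them. Taking $\eta=\ell(u)$ shows that the first limit is $p(e_2)$ rather than its opposite. The statement about $\ell$ is dual.
\end{proof}

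\subsection{Supporting pairs do not cross}

\begin{definition}
A pair of rays $(y,x)$ with $\det(y,x)>0$ is \emph{supporting} if there are vectors $q$ over $y$ and $p$ over $x$ such that
\[
\det(q,p,p(v))\ge0\qquad\text{whenever }\det(y,v)>0 .
\]
A path is \emph{supporting} if it has bounded runs and its tail and head form a supporting pair.
\end{definition}

This notion is invariant under $\Gamma$. It is not invariant under negation, because the definition records on which side of the line $qp$ the limit set lies.

\begin{lemma}\label{le:cross}
There are no supporting pairs $(y,x)$ and $(y',x')$ in the cyclic order $y<y'<x<x'<-y$.
\end{lemma}

\begin{proof}
Let $q,p,q',p'$ be the corresponding vectors. Put $\eta=\det(q,p,\cdot)$ and $\eta'=\det(q',p',\cdot)$; both are nonzero by Lemma \ref{le:span}. The four numbers
\[
c_1=\eta'(p),\qquad c_2=\eta(p'),\qquad c_3=\eta'(-q),\qquad c_4=\eta(q')
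\]
are nonnegative. The linear relation between four vectors of $\RR^3$ reads
\[
c_4\,p'=c_1\,q+c_2\,q'+c_3\,p .
\]
For $u$ between $x$ and $x'$, the covector $\ell(u)$ is nonnegative on $p'$ and nonpositive on $q,q',p$. So it vanishes on each of the four terms. These covectors span $V^*$, and therefore all the $c_i$ are zero.

It follows that $\eta'=\kappa\eta$ with $\kappa\ne0$. Now $\eta\geq0$ over the whole arc from $y$ to $-y$, whereas $\eta'\le0$ over the arc from $y$ to $y'$ and $\eta'\geq0$ over the arc from $y'$ to $-y$. Whatever the sign of $\kappa$, the covector $\eta$ vanishes over one of these two arcs. This contradicts Lemma \ref{le:span}.
\end{proof}

\begin{proposition}\label{pro:markov}
All supporting paths are Markov paths, and they all have the same slope. Two supporting paths cannot have peaks at states $j$ and $j+2$. In particular, a path and its negative are never both supporting.
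\end{proposition}

\begin{proof}
Write $[u,v]$ for the open sector between $u$ and $v$. A path that arrives at $g$ by $L$ has its tail in $g[-e_2,e_1-e_2]$, and one that arrives by $R$ has its tail in $g[e_1-e_2,e_1]$. A path that leaves $g$ by $R$ has its head in $g[e_1,e_1+e_2]$, and one that leaves by $L$ has its head in $g[e_1+e_2,e_2]$. We deduce two rules, which apply to any two supporting paths, equal or not.

\smallskip
\emph{Rule 1: the factors $LzR$ and $RzL$ cannot both occur with $z$ starting at the same state.} Indeed, after translating by $\Gamma$, the word $z$ starts at the same element $g$ in both paths. Their endpoints $(y,x)$ and $(y',x')$ then satisfy $y<y'<x<x'<-y$.

\smallskip
\emph{Rule 2: a peak at state $j$ and a trough at state $j+1$ cannot both occur.} Indeed, we may assume that the peak is at $g$ and the trough is at $gJ^{-1}$. The endpoints $(y,x)$ of the path with the trough and $(y',x')$ of the path with the peak satisfy
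\begin{align*}
y&\in g[-e_1-e_2,-e_2], & y'&\in g[-e_2,e_1-e_2],\\
x&\in g[e_1-e_2,e_1], & x'&\in g[e_1,e_1+e_2].
\end{align*}
Again $y<y'<x<x'<-y$.

\smallskip
Let $A,B\subset\ZZ/4$ be the sets of states of all peaks and of all troughs of supporting paths. Both are nonempty if a supporting path exists. Rule 1 with $z$ empty and Rule 2 give $A-B\subset\{1,2\}$. In particular, $A$ does not contain both $j$ and $j+2$, and every run has length $1$ or $2$ modulo $4$.

A run $L^n$ with $n\ge5$, together with its two neighbors, contains $R\,L^{n-4}L$ and $L\,L^{n-4}R$ at positions that differ by $4$. This violates Rule 1. The same applies to $R^n$, so all runs have length at most $2$.

Since $A-B\subset\{1,2\}$, one of $A$ and $B$ is a singleton. Hence there is a state $i$ with $A\subset\{i,i+1\}$ and $B\subset\{i-1,i\}$. Every supporting path thus stays in $\{i-1,i,i+1\}$, and is a sequence of pairs $LR$ and $RL$ starting at state $i$. If $z$ is a word in these pairs, Rule 1 forbids that both $(LR)z(LR)$ and $(RL)z(RL)$ occur. So these sequences are balanced, and $LR$ has the same frequency in all of them.
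\end{proof}

\section{Contact paths and the Anosov property}\label{sec:contact}

\subsection{Contact paths}\label{sub:contact}
For $g\in\SL(2,\ZZ)$, let $K(g)\subset V$ be the closed convex cone generated by the $p(v)$ with $v\in gQ^+$. Let $K^*(g)\subset V^*$ be the one generated by the $\ell(u)$ with $u\in gQ^-$. The cone $K^*(g)$ is nonnegative on $K(g)$. Both cones have nonempty interior by Lemma \ref{le:span}, so neither contains a line. By Lemma \ref{le:cusp}(1),
\begin{equation}\label{eq:split}
K(g)=K(gL)+K(gR),\qquad K^*(g)=K^*(gL^{-1})+K^*(gR^{-1}).
\end{equation}
Read in the frame $g$, the cone $K(g)$ depends only on $j=\chi(g)$, and we denote it by $K_j$.

Two cones in $V^*$ and $V$ \emph{touch} if they contain nonzero elements $\psi$ and $v$ with $\psi(v)=0$. A path is a \emph{contact path} if $K^*(g_m)$ touches $K(g_n)$ for all $m\le n$. Contact paths form an invariant set. By \eqref{eq:split}, if $z$ is a word and $K^*(g)$ touches $K(gz)$, then some contact path passes through $g$ and continues with $z$.

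\begin{lemma}\label{le:contact}
For every contact path, either the path or its negative is supporting. Hence all contact paths are Markov paths of the same slope.
\end{lemma}

\begin{proof}
Along a constant path, Lemma \ref{le:cusp}(1) shows that $K(g_n)$ and $K^*(g_{-n})$ shrink to rays. One of these rays belongs to the attracting flag of a conjugate of $P$ and the other to its repelling flag, so they do not touch. Thus constant paths are not contact paths. By compactness, contact paths have bounded runs.

Consider a contact path with tail $y$ and head $x$. Each cone $K(g_n)$ is generated by a compact set of rays lying over the closure of $g_nQ^+$, and similarly for $K^*(g_{-n})$. Passing to the limit, we find $(y,q,\psi)\in\Lambda$ and $p$ over $x$ with $\psi(p)=0$. So $\psi=\kappa\det(q,p,\cdot)$ with $\kappa\neq0$. If $\kappa>0$, then $(y,x)$ is supporting. If $\kappa<0$, then $(-y,-x)$ is supporting. Proposition \ref{pro:markov} gives the last statement.
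\end{proof}

\begin{proposition}\label{pro:domination}
Let $\Sigma$ be an invariant set.
\begin{enumerate}
\item If $\Sigma$ contains no contact path, then $\rho$ is dominated over $\Sigma$.
\item If $\Sigma$ contains all contact paths and $\rho$ is dominated over $\Sigma$, then there is no contact path at all.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)]
By compactness, there is $N$ such that $K^*(g_{n-N})$ does not touch $K(g_n)$, for any path of $\Sigma$ and any $n$. We first prove that $K(g_n)$ shrinks to a ray along each path of $\Sigma$.

Suppose that $\bigcap_nK(g_n)$ contains two independent vectors. Choose a primitive $u\in g_0Q^-$ such that $q=p(u)$ lies outside their span. Put $\ell=\ell(u)$, and let $\eta$ be a covector that vanishes on $q$ and is independent of $\ell$. For $n\ge N$, the values of $\eta/\ell$ on $K(g_n)\setminus\{0\}$ form a compact interval $I_n$. These intervals are nested and their intersection is not a point, so $|I_{n+1}|/|I_n|\to1$.

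This ratio does not depend on $\eta$, is invariant under $\Gamma$, and is continuous in the path and the flag $(q,\ell)$. So we may shift by $n$ and pass to a limit. We obtain a path of $\Sigma$ with tail $y$, and a point $(y,q,\ell)\in\Lambda$ with $\ell\in K^*(g_n)$ for all $n$, such that $I_n$ is the same interval $[h_0,h_1]$ for all $n\in\ZZ$. Here $h_0<h_1$, since the cones have nonempty interior.

Such data form a shift-invariant set which is compact modulo $\Gamma$. The path cannot be constant, since $K(g_n)$ would then shrink to a ray. Hence it has bounded runs. Let $x$ be its head. The covectors $\eta_0=\eta-h_0\ell$ and $\eta_1=h_1\ell-\eta$ vanish on $q$ and are nonnegative on every $K(g_n)$. They also vanish on vectors $p_0$ and $p_1$, respectively, lying over $x$. Thus $\eta_i=\kappa_i\det(q,p_i,\cdot)$. Since $\eta_0(p_1)>0$ and $\eta_1(p_0)>0$, the numbers $\kappa_0$ and $\kappa_1$ have opposite signs. So the path and its negative are both supporting, which contradicts Proposition \ref{pro:markov}.

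By compactness, the shrinking of $K(g_n)$ is uniform over $\Sigma$ when read in the frame $g_0$. Consider a limit of normalized matrices $F(g_0)^{-1}F(g_n)$, taken along paths of $\Sigma$ with $n\to\infty$, $\chi(g_0)=j$ and $\chi(g_n)=j'$. It maps $K_{j'}$ into a ray of $K_j$, so it equals $v\otimes\psi$ with $v\in K_j$. Compose with an element of $K^*(g_0)$ that is positive on $v$. This shows that $\psi$ is a limit of elements of $K^*(g_{n-N})$ read in the frame $g_n$. Hence $\psi$ is positive on $K_{j'}\setminus\{0\}$. The set of all such limits is compact. Therefore (D2) applies to small conical neighborhoods of the four cones $K_j$.
\end{proof}

\begin{proof}[Proof of (2)]
Given $M$, call a word of length $M$, together with its initial state, \emph{forbidden} if it does not occur in $\Sigma$. Let $\Sigma_M$ be the set of paths with no forbidden factor. These sets decrease to $\Sigma$, so by (D1) we can fix $M$ such that $\rho$ is dominated over $\Sigma_M$.

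Along a path of $\Sigma_M$, the plane $H$ is the kernel of an element of $K^*(g_0)$. Indeed, the subcone $K^*(g_{-n})$ contains a covector which, in the frame $g_{-n}$, is uniformly far from vanishing on $E$. By (D1), the kernels of these covectors converge to $H$.

Call a nonzero vector \emph{safe at $g$} if it lies on $p(g(e_1+e_2))$, or in a cone $K(gz)$ where $z$ is forbidden at state $\chi(g)$. Every nonzero element of $K^*(g)$ is positive on safe vectors. This follows from Lemma \ref{le:cusp}(2) in the first case. In the second case, it holds because $\Sigma$ contains all contact paths. So there is $\delta>0$ such that, along any path of $\Sigma_M$ through $g$, safe vectors make an angle at least $\delta$ with $H$ in the frame $g$.

Let $\omega=(g_n)$ be a path of $\Sigma$, let $n>2M$, and let $v\in g_nQ^+$ be primitive. Write $v=g_0w'(e_1+e_2)$, where the word $w'$ begins with the first $n$ letters of $\omega$. Let $w$ be the prefix of $w'$ that precedes its first forbidden factor, or $w=w'$ if there is none. Then $|w|\geq n-M$, and $p(v)$ is safe at $g_0w$. There is a path $\omega'\in\Sigma_M$ which agrees with $\omega$ up to time $0$ and continues with $w$.

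By (D1), $p(v)$ is exponentially close to the line $E(\omega')$, and this line tends to $E(\omega)$ as $n\to\infty$, uniformly in $v$. Hence $K(g_n)$ shrinks to a ray of $E(\omega)$. The dual argument, with time reversed, shows that $K^*(g_{-n})$ shrinks to a ray of covectors with kernel $H(\omega)$. Since $E(\omega)\not\subset H(\omega)$, the path $\omega$ is not a contact path.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}
The set $\BB$ is connected, open, and contained in $\mathcal U$. It remains to show that every $\rho\in\overline\BB\cap\mathcal U$ lies in $\BB$. By Lemma \ref{le:closure}, $\rho$ has an ordered attracting framing. Since $P$ is loxodromic, $\rho$ has an open cusp.

If $\rho$ is reducible, Lemma \ref{le:reducible} applies. Otherwise, all contact paths lie in $\mathcal M$ by Lemma \ref{le:contact}, and $\rho$ is dominated over $\mathcal M$. By Proposition \ref{pro:domination}(2) there is no contact path. By Proposition \ref{pro:domination}(1), $\rho$ is dominated over all paths. So $\rho$ is Anosov, and being in $\overline\BB$, it lies in $\BB$. \qed

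\section{A deformation into the Anosov component}\label{sec:deformation}

We now show that each $\rho_m$ with $m\in\KK$ is the endpoint of an explicit ray in $\BB$. Set
\[
T_t=\begin{pmatrix}\cosh t&\sinh t&0\\ \sinh t&\cosh t&0\\0&0&1\end{pmatrix},
\]
and define $\rho_{m,t}$ by
\[
\rho_{m,t}(\alpha)=T_t\,\rho_m(\alpha)\,T_{-t},\qquad \rho_{m,t}(\beta)=T_{-t}\,\rho_m(\beta)\,T_t .
\]
Since $\bJ T_t\bJ^{-1}=T_{-t}$, the letters of $\rho_{m,t}$ are $T_t\bL_jT_t$ and $T_t\bR_jT_t$.

For $t>0$, write $T_{2t}=\mathrm{Id}+\Delta$. The matrix $\Delta$ has a positive block and vanishes elsewhere. The block of $N\Delta N'$ is the product of the three blocks, and factors of Markov words are Markov words. Expanding products, we conclude:
\begin{equation}\label{eq:persist}
\text{if $m\in\KK$ and $t>0$, the letters of $\rho_{m,t}$ also satisfy (ii).}
\end{equation}

\begin{lemma}\label{le:opencusp}
If $m\in\KK$ and $t>0$, then $\rho_{m,t}$ has an open cusp.
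\end{lemma}

\begin{proof}
Let $\tau_\pm(t)=\tr P^{\pm1}$, computed for $\rho_{m,t}$. The characteristic polynomial of $P$ is $f(\xi)=\xi^3-\tau_+\xi^2-\tau_-\xi+1$, and $f(\tau_+)=1-\tau_+\tau_-$. At $t=0$, condition (i) gives
\[
\tau_+=\lambda_1-\lambda_2+\lambda_3>0,\qquad \tau_+\tau_--1=(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_1+\lambda_3)\ge0 .
\]
Next, $\tau_+(t)=\tr\big(\bL_0T_{2t}\bL_1T_{2t}\diag(1,1,-1)\big)$. Conjugation by $\diag(1,1,-1)$ shifts the indices by $2$, so
\[
\tau_+(t)-\tau_+(0)=\tr(\Delta\bL_3\bL_0)+\tr(\Delta\bL_0\bL_1)+\tr(\Delta\bL_0\Delta\bL_1).
\]
The first two terms are nonnegative because $LL$ is a Markov word, and the third is positive. For $\rho_m$, the matrix $P^{-1}$ is conjugate to $\bR_3\bR_2\diag(1,1,-1)$, and the same argument with $RR$ gives $\tau_-(t)>\tau_-(0)$.

Hence $\tau_+>0$ and $f(\tau_+)<0$ for $t>0$. As $f(0)=1$, the roots of $f$ are $\lambda_1>\tau_+>\lambda_3>0>-\lambda_2$. Together with $\tau_+=\lambda_1-\lambda_2+\lambda_3$, this gives $\lambda_1>\lambda_2>\lambda_3$.
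\end{proof}

\begin{lemma}\label{le:markovdom}
Let $m\in\KK$, with $(a_0,a_1)\ne0$ and $(b_0,b_1)\neq0$. Then $\rho_{m,2t}$ is dominated over $\mathcal M$ for every $t>0$.
\end{lemma}

\begin{proof}
Write $\|v\|=|X(v)|+|Y(v)|$, and call $v$ \emph{nonnegative} if $X(v),Y(v)\ge0$. We use the same conventions for covectors. The constants $c,C>0$ depend only on $m$ and $t$.

If $v$ is nonnegative, then the first two coordinates of $T_tv$ are both comparable to $\|v\|$. Let $M$ be a letter of $\rho_{m,t}$ of index $j$. The first two rows of \eqref{eq:letters} show that
\[
\|v\|\le C\|Mv\|\qquad\text{and}\qquad|b_jZ(v)|\le C\|Mv\| .
\]
Consecutive letters $M,M'$ have indices of opposite parity, so $b_j\ne0$ for one of them. Therefore
\begin{equation}\label{eq:two}
|v|\le C\,\|MM'v\|\qquad\text{if $v$ and $M'v$ are nonnegative.}
\end{equation}
The same holds with $T_{2t}$ inserted between $M$ and $M'$. The first two columns of \eqref{eq:letters} give the dual inequality for covectors, with $a_j$ in place of $b_j$.

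Fix a Markov path. Let $M_n$ be the letter of $\rho_{m,t}$ between times $n-1$ and $n$, and define
\[
C_n=\{v:\ M_{i+1}\cdots M_nv\text{ is nonnegative for all }i\le n\}.
\]
Then $M_nC_n\subset C_{n-1}$. By \eqref{eq:persist}, $C_n$ contains $e_X$ and $e_Y$, and hence $T_{2t}C_n\subset C_n$. By \eqref{eq:two}, the covector $(X+Y)M_{n-1}M_n$ is at least $c|v|$ on $C_n$. The covectors $\psi$ that define $C_n$ are nonnegative by \eqref{eq:persist}, so they satisfy $|\psi|\le C\|\psi\|$ by the dual of \eqref{eq:two}. Thus $C_n$ contains the ball of radius $c$ about $e_X+e_Y$.

Let $v\in C_{n+3}$ and $v'=M_{n+1}T_{2t}M_{n+2}T_{2t}M_{n+3}v\in C_n$. By \eqref{eq:two}, $|v'|\le C\|v'\|$. So $\Delta v'$ is a combination of $e_X$ and $e_Y$ with both coefficients at least $c|v'|$. It follows that $C_n$ contains a ball of radius $c|v'|$ about $T_{2t}v'=v'+\Delta v'$. Hence the criterion (D2) applies to the matrices $T_{2t}M_n$. These are conjugate by $T_t$ to the letters $T_tM_nT_t$ of $\rho_{m,2t}$.
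\end{proof}

\begin{proposition}\label{pro:ray}
If $m\in\KK$, then $\rho_{m,t}\in\BB$ for all $t>0$.
\end{proposition}

\begin{proof}
If $(a_0,a_1)=0$ or $(b_0,b_1)=0$, then $\rho_{m,t}$ is reducible, and Lemmas \ref{le:opencusp} and \ref{le:reducible} apply. Otherwise, $\rho_{m,t}\in\mathcal U$ for all $t>0$, by Lemmas \ref{le:opencusp} and \ref{le:markovdom}. By Theorem \ref{thm:main2}, it suffices to find one value of $t$ with $\rho_{m,t}\in\BB$.

Join $m$ to $m_0=(0,0,0,0,2)\in\KK$ by a compact arc of parameters $m'$, not necessarily in $\KK$. As $t\to\infty$, the matrix $2e^{-2t}T_{2t}$ tends to $(e_X+e_Y)\otimes(X+Y)$. Every matrix $M$ in \eqref{eq:letters} satisfies $(X+Y)M(e_X+e_Y)>0$. So, for small $\delta$ and large $t$, all the matrices $MT_{2t}$ along the arc map the cone $\{v:(X+Y)(v)\ge\delta|v|\}$ strictly into itself. By (D2), all the $\rho_{m',t}$ are Anosov. Since $\rho_{m_0,t}\in\BB$ by the reducible case, also $\rho_{m,t}\in\BB$.
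\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho\in\overline\BB$. By Lemmas \ref{le:closure} and \ref{le:strict} and Proposition \ref{pro:normal}, $\rho$ is conjugate to some $\rho_m$ whose standard framing is ordered and attracting. Then $m\in\KK$ by Lemma \ref{le:dictionary}. Conversely, Proposition \ref{pro:ray} gives $\rho_m\in\overline\BB$ for all $m\in\KK$.

The group $\Gamma$ has no nontrivial finite or nilpotent normal subgroup. So its Anosov representations are discrete and faithful, and its discrete and faithful representations form a closed set (Goldman--Millson \cite{GM}). This proves (2).

For (1), we first note that
\begin{equation}\label{eq:same}
\text{if $k^{-2}<s_0s_1<k^2$ and $\rho_m\in\overline\BB$, then $m\in\KK$.}
\end{equation}
Indeed, the ordered attracting framing of $\rho_m$ agrees with the standard one up to signs. Both are positive on the pair $(e_1,e_2)$, so the standard framing is ordered.

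If $\rho\in\BB$, then $\rho$ has an open cusp, so the parameter $m$ found above satisfies (i) strictly. Since $\BB$ is open, \eqref{eq:same} shows that $m$ is interior to $\KK$.

Conversely, let $m$ be interior to $\KK$. Then (i) is strict. For $(m',t)$ near $(m,0)$, the representation $\rho_{m',t}$ has an open cusp, and its attracting framing varies smoothly. We can choose the basis in Proposition \ref{pro:normal} smoothly, so that it is the standard basis when $t=0$. This gives a smooth map $\Phi_t(m')$, with $\Phi_0$ the identity, such that $\rho_{m',t}$ is conjugate to $\rho_{\Phi_t(m')}$. By the implicit function theorem, for small $t>0$ we have $m=\Phi_t(m')$ with $m'$ close to $m$, hence in $\KK$. So $\rho_m\in\BB$ by Proposition \ref{pro:ray}.
\end{proof}

\section{Representations that extend to \texorpdfstring{$\MG$}{PSL(2,Z)}}\label{sec:extension}

Let $\varepsilon=\pm1$, $k>1$ and $r=(r_0,r_1)\in\RR^2$, and put $r_{j+2}=-r_j$. Define $s_j>0$, $a_j$ and $b_j$ by
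\[
s_j-s_j^{-1}=\varepsilon k\,r_jr_{j+1},\qquad a_j=\sqrt{s_j}\,r_j,\qquad b_j=\varepsilon k\sqrt{s_j}\,r_{j+1}.
\]
Then $s_j^2=1+a_jb_j$ and $s_0s_1=1$. The resulting representation $\rho^\varepsilon_{r,k}$ thus has an open cusp.

Let $D=\diag(1,1,\varepsilon)$. From \eqref{eq:letters} we read that ${}^t\bL_j=D\bR_{j+1}D$. By \eqref{eq:relations}, the representation $\rho=\rho^\varepsilon_{r,k}$ therefore satisfies
\begin{equation}\label{eq:polarity}
\rho(J\gamma J^{-1})=D\;{}^t\!\rho(\gamma)^{-1}D\qquad(\gamma\in\Gamma).
\end{equation}
So it extends to $\MG$, with the involution $J$ acting by the polarity $D$.

\subsection{Definite polarities}
The case $\varepsilon=1$ belongs to the setting of Schwartz \cite{S26}, whose proof uses computer algebra. We include a short argument, because it shows why no Markov word appears there.

\begin{proposition}
The representation $\rho^{+}_{r,k}$ lies in $\BB$ for all $r\in\RR^2$ and $k>1$.
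\end{proposition}

\begin{proof}
The family is connected and meets $\BB$. So it suffices to show that a member $\rho$ lying in $\overline\BB$ lies in $\BB$. By Lemma \ref{le:reducible} and Proposition \ref{pro:domination}(1), we may assume that $\rho$ is irreducible, and we must exclude contact paths. We use the standard framing, which is ordered. By \eqref{eq:polarity}, the set $\Lambda$ is invariant under $(x,p,\ell)\mapsto(Jx,{}^t\ell,-{}^tp)$.

Suppose that there is a contact path. After a translation, it has a peak at some $g=J^n$. Let $(y,q,\psi)\in\Lambda$ and $p$ over $x$ be as in the proof of Lemma \ref{le:contact}, so that $\psi=\kappa\det(q,p,\cdot)$. Read them in the frame $g$. By Lemma \ref{le:cusp}(2) and its dual, we have $p_X,p_Y,\psi_X,\psi_Y>0$ and $q_X>0>q_Y$. Hence $\kappa$ has the sign of $\psi_Z$. Moreover $\psi_Zp_Z<0$, since $\psi(p)=0$.

The path with tail $-Jx$ and head $Jy$ also has a peak at $g$. The covector ${}^tp$ lies over its tail and vanishes on the vector ${}^t\psi$, which lies over its head. For this path, the corresponding constant $\kappa$ has the sign of $p_Z$. So one of the two paths is supporting, and the negative of the other is supporting. This gives peaks at states $\chi(g)$ and $\chi(g)+2$, contradicting Proposition \ref{pro:markov}.
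\end{proof}

\subsection{Indefinite polarities: proof of Theorem \ref{thm:main3}}
Fix $k>1$. Write $\rho_r=\rho^-_{r,k}$ and $O=\{r:\rho_r\in\BB\}$. This is an open set containing $0$. The quarter turn $\nu(r_0,r_1)=(r_1,-r_0)$ shifts the indices of the letters by one, so it preserves $O$ by Theorem \ref{thm:main}.

\begin{lemma}
The set $O$ is bounded.
\end{lemma}

\begin{proof}
The matrix $\bL_j\bR_{j+1}$ is conjugate to the image of an element of infinite order in $\Gamma$. Its eigenvalues are positive for $\rho_{(0,0,0,0,k)}$, and hence throughout $\BB$. So its trace is at least $3$, which for $r\in O$ reads
\[
3\le s_j^{1/3}\Big(\frac{k^2+k^{-2}}{s_j}+2s_j-k^2r_{j+1}^2-r_j^2\Big).
\]
Since $k^2r_{j+1}^2+r_j^2\ge2k|r_jr_{j+1}|\ge2(s_j-s_j^{-1})$, we get $3\le(k+k^{-1})^2s_j^{-2/3}$. This bounds both $s_0$ and $s_1=s_0^{-1}$. The displayed inequality then bounds $r$.
\end{proof}

Let $O_0$ be the component of $O$ containing $0$, and let $\mathcal T$ be the boundary of the unbounded component of $\RR^2\setminus\overline{O_0}$. By plane topology, $\mathcal T$ is nonempty, connected and contained in $\partial O_0$. It is also invariant under $\nu$.

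For $r\in\mathcal T$, the representation $\rho_r$ lies in $\overline\BB\setminus\BB$. It is therefore discrete, faithful and not Anosov, and it is irreducible by Lemma \ref{le:reducible}. By Proposition \ref{pro:domination}(1) it has contact paths, and by Lemma \ref{le:contact} they have a common slope $\theta(r)\in\RR/2\ZZ$.

Let $\mathcal M_\theta$ be the invariant set of Markov paths of slope $\theta$. The two parts of Proposition \ref{pro:domination} show that
\begin{equation}\label{eq:slope}
\text{$\rho_r$ is dominated over $\mathcal M_\theta$ if and only if $\theta\ne\theta(r)$.}
\end{equation}
In particular, $\theta(r)$ depends only on the conjugacy class of $\rho_r$, and $\theta(\nu r)=\theta(r)+1$.

\begin{lemma}
The map $\theta:\mathcal T\to\RR/2\ZZ$ is continuous and surjective.
\end{lemma}

\begin{proof}
Suppose that $r^{(n)}\to r$ and $\theta(r^{(n)})\to\theta'\ne\theta(r)$. Then $\rho_r$ is dominated over $\mathcal M_{\theta'}$. The sets $\mathcal M_{\theta(r^{(n)})}$ eventually lie in any given neighborhood of $\mathcal M_{\theta'}$. By (D1), $\rho_{r^{(n)}}$ is dominated over $\mathcal M_{\theta(r^{(n)})}$ for large $n$, which contradicts \eqref{eq:slope}. So $\theta$ is continuous. Its image is connected and invariant under a half turn, and is therefore the whole circle.
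\end{proof}

Take $r\in\mathcal T$ with $\theta(r)$ irrational. Then no periodic path is a contact path. Let $\gamma\in\Gamma$ have infinite order. Up to sign, $\gamma$ is conjugate in $\SL(2,\ZZ)$ to a nonempty word in $L,R$, so $\gamma^2$ translates a periodic path. By Proposition \ref{pro:domination}(1), $\rho_r$ is dominated over the shift orbit of this path. Hence $\rho_r(\gamma)$ has a unique eigenvalue of largest modulus. The same holds for $\gamma^{-1}$, so $\rho_r(\gamma)$ is loxodromic. Different irrational slopes give non-conjugate representations, and \eqref{eq:polarity} gives the extension to $\MG$.

Finally, let $m$ be the parameter of $\rho_r$ for some $r\in\mathcal T$. By \eqref{eq:same} and Theorem \ref{thm:main}(1), $m$ belongs to $\KK$ but not to its interior. Condition (i) is strict at $m$. By Lemma \ref{le:strict} and the proof of Lemma \ref{le:dictionary}, each block entry in (ii) is either positive at $m$ or identically zero. So any finite subset of the inequalities holds on a neighborhood of $m$, and cannot define $\KK$. This completes the proof of Theorem \ref{thm:main3}. \qed

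\end{document}
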